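\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Schur's theorem beyond polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the polynomial Schur theorem of Liu, Pach and S\'andor to equations $x+y=f(z)$ in which $f$ has no algebraic structure, and we answer their question of how fast $f$ may grow. For a regular growth rate $g$, parity is the only obstruction to $2$-Ramseyness if $g(g(t))\le \exp(t^{2-\eps})$, and it is not the only one if $g(g(t))\ge\exp(t^{2+\eps})$. For random functions the threshold moves up to $\exp(t^{1/3})$. When $f$ has gaps of order $z^{d-1}$, $d\ge2$, and takes even values regularly, every $2$-colouring of $[n]$ has $\Omega(n^{2/(d^3-d^2)})$ monochromatic solutions. This is best possible for every integer $d\ge2$.
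\end{abstract}

\maketitle

\section{Introduction}
A basic problem in arithmetic Ramsey theory is to decide which equations can be solved inside one class of any colouring of $\N$. Call an equation \emph{$k$-Ramsey} if it has infinitely many monochromatic solutions whenever $\N$ is coloured with $k$ colours. By Schur's theorem~\cite{Sch}, $x+y=z$ is $k$-Ramsey for all $k$. For non-linear equations the number of colours matters. Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{CGS} avoided all non-trivial solutions of $x+y=z^2$ with $16$ colours. Green and Lindqvist~\cite{GL} proved that this can be done with three colours but not with two, and Pach~\cite{Pach} found a combinatorial proof of the latter statement.

The polynomial Schur theorem of Liu, Pach and S\'andor~\cite{LPS} treats every $p\in\Z[z]$ of degree $d\ge1$ with positive leading coefficient. It says that $x+y=p(z)$ is $2$-Ramsey exactly when $p$ takes an even value, and that otherwise all colourings with finitely many solutions are periodic. In the first case it gives $n^{2/d^3-o(1)}$ monochromatic solutions in every $2$-colouring of $[n]:=\{1,\dots,n\}$. Kim, Liu and Pach~\cite{KLP} raised this to $n^{2/d^2-o(1)}$, which is the right exponent for polynomials.

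How much of this depends on $p$ being a polynomial? In~\cite[Theorem 5.2]{LPS}, the $2$-Ramseyness of $x+y=f(z)$ is stated for convex functions with a prescribed parity pattern that satisfy
\begin{equation}\label{eq-old}
2f'(k+1)\le f(0.7k),
\end{equation}
which allows growth up to about $e^{(\log z)^2}$. The same paper shows that $x+y=2^z$ is not $2$-Ramsey and asks where between these two functions the threshold lies.

\subsection{Main results}
We remove the polynomial hypothesis from both the counting theorem and the characterisation of~\cite{LPS}, and we locate the threshold.

Throughout, $f$ is a strictly increasing function from the integers $z\ge z_0$ to $\N$, and
$$\Delta(z):=f(z+1)-f(z)$$
are its \emph{gaps}. The choice of $z_0\in\N$ does not affect $2$-Ramseyness, as each $z$ occurs in finitely many solutions. We call $f$ \emph{$2$-Ramsey} if $x+y=f(z)$ is, and \emph{convex} if its gaps are non-decreasing.

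For polynomial growth we determine the order of the number of solutions that can be guaranteed.

\begin{theorem}\label{thm-count}
Let $d\ge2$ be real. Suppose that $\Delta(z)\asymp z^{d-1}$ and that, for some $L$, there is an even number among any $L$ consecutive values of $f$. Then for large $n$ every $2$-colouring of $[n]$ has
$$\Omega\big(n^{2/(d^3-d^2)}\big)$$
monochromatic solutions to $x+y=f(z)$ with $x,y,z$ distinct. For $d=2$ and for every $d\ge3$, there is a convex $f$ satisfying the hypotheses for which this bound is attained up to a constant factor.
\end{theorem}

Thus an exponent larger than $2/d^3$ holds for reasons of growth and parity alone. For $d=2$ the theorem also removes the $o(1)$ from the bound in~\cite{KLP}. For polynomials of degree $d\ge3$ the bound in~\cite{KLP} is larger, and the theorem shows that it does not extend to general functions of the same growth.

The characterisation goes far beyond polynomial growth. Let
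$$\delta(X):=\max\{\Delta(z): f(z)\le X\},\qquad h(k):=\delta(5\delta(2k)),$$
where $\delta(X):=1$ if $X<f(z_0)$.

\begin{theorem}\label{thm-char}
Suppose that $f(z+1)/f(z)\to1$ and that, for all large $k$,
\begin{equation}\label{eq-new}
2\Delta(k)\le f(k-h(k)).
\end{equation}
Let $\phi$ be a $2$-colouring of $\N$ with only finitely many monochromatic solutions to $x+y=f(z)$. Then $\phi$ is periodic, its least period $m$ is even, and its colour classes $A,B\subseteq\Z_m$ have size $m/2$. Moreover, for some odd $\alpha\in\Z_m$,
$$A+A=B+B=\Z_m\setminus\{\alpha\},$$
and $f(z)\equiv\alpha\pmod m$ for all large $z$.
\end{theorem}

The first hypothesis gives $\delta(X)=o(X)$ and $h(k)=o(k)$. Hence~\eqref{eq-new} replaces $0.7k$ in~\eqref{eq-old} by $k-o(k)$. It holds for polynomials, so Theorem~\ref{thm-char} contains~\cite[Theorem 1.2]{LPS}. Since colouring by parity avoids all odd sums, we obtain the following.

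\begin{corollary}\label{cor-even}
A function satisfying the hypotheses of Theorem~\ref{thm-char} is $2$-Ramsey if and only if it takes infinitely many even values.
\end{corollary}

To describe the range of~\eqref{eq-new}, we use a scale of regular functions. A \emph{growth rate} is a convex $C^1$ function $g:[t_0,\infty)\to(1,\infty)$ with $g'>0$ such that, writing
$$M(t):=\frac{g(t)}{g'(t)},\qquad D(t):=\frac{tg'(t)}{g(t)},$$
$M$ is non-decreasing and unbounded, and $D$ is monotone. Examples are $t^c$ and $\exp((\log t)^c)$ for $c\ge1$, and $\exp(t^\rho)$ for $0<\rho<1$. We say that $f$ has \emph{rate $g$} if $\Delta(z)\asymp g'(z)$. The threshold turns out to be \emph{half-exponential}: it is the compositional square root of $\exp(t^2)$.

\begin{theorem}\label{thm-threshold}
Let $g$ be a growth rate and let $\eps>0$.
\begin{itemize}
\item[(i)] If $g(g(t))\le\exp(t^{2-\eps})$ for all large $t$, then every $f$ of rate $g$ satisfies the hypotheses of Theorem~\ref{thm-char}. In particular, it is $2$-Ramsey if it takes infinitely many even values.
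\item[(ii)] If $g(g(t))\ge\exp(t^{2+\eps})$ for all large $t$, then some convex $f$ of rate $g$ takes only even values and is not $2$-Ramsey.
\end{itemize}
\end{theorem}

There are growth rates with $g(g(t))=\exp(t^c)$ for every $c>0$, see Section~\ref{sec-remark}. So the exponent $2$ cannot be changed in either part.

\medskip
\noindent\emph{Example.} For every $c\ge1$, the functions
$$2\lfloor\exp((\log z)^c)\rfloor\quad\text{and}\quad 2\lfloor\exp\exp((\log\log z)^c)\rfloor$$
are $2$-Ramsey by part (i). Part (ii) applies to $\exp(t^\rho)$, however small $\rho>0$ is.
\medskip

The functions in part (ii) have special divisibility properties. A typical function remains $2$-Ramsey for much longer, and we find its threshold as well.

\begin{theorem}\label{thm-random}
Let $0<\rho<1$ and $g(t)=\exp(t^\rho)$. Fix a large $z_0$, set $f(z_0)=1$, and choose the gaps independently, with $\Delta(z)$ uniform on the integers in $[g'(z),2g'(z)]$. Then almost surely $f$ is $2$-Ramsey if $\rho<1/3$, and almost surely it is not if $\rho>1/3$.
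\end{theorem}

\subsection{Remark}
Like~\cite{LPS} and~\cite{KLP}, we start from Pach's observation~\cite{Pach} that a change of colour forces monotonicity along arithmetic progressions (Lemma~\ref{lem-monotone}). Its form for non-adjacent integers, and the idea of reflecting monochromatic intervals, appear in~\cite{KLP}. Claim~\ref{cl-none} adapts the treatment of isolated switches in~\cite{LPS}. Those papers go on to use finite differences of $p$ or its distribution in residue classes, and neither is available here. We instead play two opposite monotonicities against each other, by a one-sided form of the rotation argument behind the theorem of Fine and Wilf~\cite{FW}. For polynomials this gives a short proof of the characterisation which does not use Szemer\'edi's theorem.

\subsection{Other related work}
The equations $ax+by=p(z)$ are studied in~\cite{BDKPP}. If only $x$ and $y$ must have the same colour, then Khalfalah and Szemer\'edi~\cite{KS} solved $x+y=p(z)$ with any number of colours, provided $p$ takes even values. Bergelson, Pan and Rodr\'iguez-Mart\'in~\cite{BPR} recently extended this to integer parts of Hardy field functions of polynomial growth. Partitions of $\N$ into two classes that avoid a given set of sums, such as the Fibonacci numbers, were investigated by Alladi, Erd\H os and Hoggatt~\cite{AEH}.

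\medskip
\noindent\textbf{Organisation.} Section~\ref{sec-overview} outlines the arguments. Theorems~\ref{thm-char}, \ref{thm-threshold}, \ref{thm-count} and~\ref{thm-random} are proved, in this order, in Sections~\ref{sec-char}--\ref{sec-random}. Section~\ref{sec-remark} contains further examples and open problems.

\section{Overview of the methods}\label{sec-overview}
We use the colours $1$ and $-1$. As in~\cite{LPS}, $k$ is a \emph{switch} of a colouring $\phi$ if $\phi(k)\ne\phi(k+1)$. Suppose that there are no monochromatic solutions. A switch $k$ then makes $\phi$ monotone along progressions of difference $\Delta(k)$ up to $f(k)$, and the next switch does the same in the opposite direction. If the two switches are close, both monotonicities hold on a long common interval, and $\phi$ is periodic there. This leads to the colourings in Theorem~\ref{thm-char}.

Otherwise all large switches are far apart, so all large integers lie in long monochromatic intervals. Take a switch $k$ of colour $1$. A single small number of colour $1$ forces a number of colour $-1$ just below $f(k)$, and with it a whole interval. Reflecting this interval in $f(k+1)$ gives an interval of colour $1$ near $\Delta(k)$. If it is as long as the gaps of $f$ at that height, we find a solution. This comparison explains the two iterations of $\delta$ in~\eqref{eq-new}.

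When the comparison fails, the argument can be reversed. The colours forced by a switch $k$ are governed by the semigroup generated by the numbers $|f(z)-f(k)|$. If this semigroup is sparse, we can meet all the constraints with intervals so long that the new switches can be treated one at a time. The semigroup is sparse if the values of $f$ are divisible by large powers of $2$. For random $f$ its size is controlled by the partition function, which is the source of the exponent $1/3$.

For Theorem~\ref{thm-count}, we show that a colouring of $[n]$ with few solutions is almost constant on a long range ending at about $n^{1/d}$. The other colour must then appear at a smaller scale, and monotonicity carries it into that range.

\section{Characterisation of $2$-Ramsey functions}\label{sec-char}
In this section we prove Theorem~\ref{thm-char}. The first two lemmas allow some solutions, as we need them again for counting. Let $\phi$ be a $2$-colouring of $\N$ or of $[n]$; in the latter case we only consider $z$ with $z,f(z)\le n$. Put
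$$r(z):=|\{x\in[f(z)-1]:\ \phi(x)=\phi(f(z)-x)=\phi(z)\}|.$$

\subsection{Monotonicity}
\begin{lemma}[\cite{Pach,KLP}]\label{lem-monotone}
Let $a<b$ have different colours and let $u=f(b)-f(a)$. Then at most $r(a)+r(b)$ positive integers $x<f(a)$ satisfy $\phi(x)=\phi(a)$ and $\phi(x+u)=\phi(b)$.
\end{lemma}
\begin{proof}
For such an $x$, let $y=f(a)-x$. Depending on the colour of $y$, either $(x,y,a)$ or $(x+u,y,b)$ is a monochromatic solution.
\end{proof}

\subsection{Periodicity}
\begin{lemma}\label{lem-period}
Let $a<b\le a'<b'$ satisfy $\phi(a)=\phi(b')\ne\phi(b)=\phi(a')$, and suppose that $r\le E$ at these four points. Let $u\le v$ be the numbers $f(b)-f(a)$ and $f(b')-f(a')$, in some order, and assume that $X:=f(a)-1\ge u+v$. Let $\psi:\Z\to\{-1,1\}$ be the $u$-periodic function that agrees with $\phi$ on $[u]$.
\begin{itemize}
\item[(i)] At most $24E$ classes modulo $u$ contain an $x\in[X]$ with $\phi(x)\ne\psi(x)$.
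\item[(ii)] If $u<f(z)\le X+1$ and $r(z)\le E$, then $\psi(x)=\psi(f(z)-x)$ for at most $147E$ classes $x\in\Z_u$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-monotone}, after swapping the colours if necessary, each of the inequalities
$$\phi(x+u)\ge\phi(x),\qquad \phi(x+v)\le\phi(x)$$
fails for at most $2E$ values $x\in[X]$. Call the corresponding pairs $\{x,x+u\}$ and $\{x,x+v\}$ \emph{exceptional}.

For $0\le t\le X-u-v$, define a permutation $\pi$ of $W_t:=(t,t+u+v]$ by $\pi(x)=x+u$ for $x\le t+v$ and $\pi(x)=x-v$ otherwise. If $\phi(\pi(x))<\phi(x)$, then $\{x,\pi(x)\}$ is exceptional. As $\pi$ is a permutation, it increases the colour exactly as often as it decreases it. Hence the number of $x\in(t,t+v]$ with $\phi(x+u)\ne\phi(x)$ is at most twice the number of exceptional pairs in $W_t$.

Let $t$ run through the multiples of $v$ in $[0,X-u-v]$ and the number $X-u-v$. The intervals $(t,t+v]$ cover $[X-u]$, and no point lies in more than three of the $W_t$. So $\phi(x+u)\ne\phi(x)$ for at most $2\cdot3\cdot4E$ values $x\in[X-u]$. This proves (i).

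For (ii), let $N_c(z)$ count the classes $x\in\Z_u$ with $\psi(x)=\psi(f(z)-x)=c$. Suppose that $r(z)\le E$ and $u<f(z)\le X+1+v$. There are $u$ consecutive integers $x$ for which both $x$ and $f(z)-x$ lie in $[X]$: take $[u]$ if $f(z)\le X+1$, and $(v,u+v]$ otherwise. By (i),
$$N_{\phi(z)}(z)\le E+2\cdot24E=49E.$$
On the other hand, $N_1(z)-N_{-1}(z)=\sum_{x\in\Z_u}\psi(x)=:S$ for every $z$. Taking $z=a$ and $z=b$ gives $|S|\le49E$. For $z$ as in (ii), we conclude that
$$N_1(z)+N_{-1}(z)=2N_{\phi(z)}(z)-\phi(z)S\le147E.\qedhere$$
\end{proof}

Call two consecutive switches $k'<k$ \emph{close} if $2\Delta(k)\le f(k')$.

\begin{lemma}\label{lem-close}
Suppose that $f(z+1)/f(z)\to1$. If a $2$-colouring $\phi$ of $\N$ has finitely many monochromatic solutions and infinitely many close pairs of switches, then the conclusion of Theorem~\ref{thm-char} holds.
\end{lemma}
\begin{proof}
Choose $z_1$ such that $r(z)=0$ for $z\ge z_1$, and take a large close pair $k'<k$. Since $\Delta(k')=o(f(k'))$, Lemma~\ref{lem-period} applies to $k',k'+1,k,k+1$ with $E=0$, and $u=o(X)$. Thus $\phi=\psi$ on $[X]$. Let $m\le u$ be the least period of $\psi$. By part (ii) with $z=k'$, each colour occupies $m/2$ classes modulo $m$.

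Let $z\ge z_1$ and $m<f(z)\le X$. As $r(z)=0$, the involution $x\mapsto f(z)-x$ of $\Z_m$ sends the classes of colour $\phi(z)$ into, and hence onto, the other classes. Therefore
\begin{equation}\label{eq-reflect}
\psi(f(z)-x)=-\psi(x)\quad\text{for all }x\in\Z.
\end{equation}
The difference of any two such values $f(z)$ is a period of $\psi$, and so a multiple of $m$. If $m$ is large in terms of $f$ and $z_1$, however, then the first two values of $f$ above $m$ have arguments at least $z_1$ and lie in $(m,2m)\subseteq[X]$. Hence $m$ is bounded.

It follows that the same $\psi$ arises from infinitely many close pairs. Letting $X\to\infty$, we get $\phi=\psi$ on $\N$, and all large $z$ give the same class $\alpha$ of $f(z)$ modulo $m$. By~\eqref{eq-reflect} we have $\alpha-A=B$. So $\alpha$ lies in neither $A+A$ nor $B+B$, and in particular it is odd. Finally, if $\beta\notin A+A$, then $\beta-A=B=\alpha-A$. Thus $\beta-\alpha$ is a period and $\beta=\alpha$ in $\Z_m$. The same argument applies to $B+B$.
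\end{proof}

\subsection{Proof of Theorem~\ref{thm-char}}
We have $r(z)=0$ for all large $z$. An eventually constant colouring does not have this property, so there are infinitely many switches. By Lemma~\ref{lem-close}, it suffices to rule out that only finitely many pairs are close. In that case~\eqref{eq-new} shows that all large consecutive switches $k'<k$ satisfy
\begin{equation}\label{eq-far}
f(k')<2\Delta(k)\qquad\text{and}\qquad k-k'>h(k).
\end{equation}

Fix $x_0$ of colour $1$. Take a large switch $k$ of colour $1$, let $k'$ be the previous switch, and set
$$K:=f(k),\qquad Q:=\Delta(k),\qquad \ell:=\delta(5Q).$$
By~\eqref{eq-far}, $Q\to\infty$ as $k\to\infty$. Also $Q=o(K)$ and $\ell=o(Q)$.

Since $r(k)=0$, the number $y:=K-x_0$ has colour $-1$. Let $j'<y\le j$ be consecutive switches. As $2j\ge K$, we have $\delta(2j)\ge Q$, and~\eqref{eq-far} gives $j-j'>h(j)\ge\ell$. Hence $y$ lies in an interval $J$ of $\ell$ integers of colour $-1$.

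The interval $f(k+1)-J$ contains $Q+x_0$, so it lies in $[1,K)$. It has colour $1$ because $r(k+1)=0$. By Lemma~\ref{lem-monotone}, its translate $I:=f(k+1)-J+Q$ also has colour $1$. Now $I+I\subseteq[3Q,5Q]$ is an interval of $2\ell-1\ge\delta(5Q)$ integers, so it contains a value $f(z)$. We have $f(k')<2Q<f(z)<K$. Thus $k'<z<k$ and $\phi(z)=1$, contradicting $r(z)=0$.\qed

\section{The threshold}\label{sec-threshold}
In this section we prove Theorem~\ref{thm-threshold}. Implied constants may depend on $f$ and $g$.

Let $g$ be a growth rate. Since $(\log g)'=1/M$ decreases to $0$ and $g$ is convex,
$$1\le \frac{g'(t+1)}{g'(t)}\le\frac{g(t+1)}{g(t)}\to1.$$
So every $f$ of rate $g$ satisfies $f(z)\asymp g(z)$ and $\Delta(z)/f(z)\asymp1/M(z)\to0$. The function
$$\gamma(X):=g'(g^{-1}(X))=\frac{X}{M(g^{-1}(X))}$$
is non-decreasing, and $\gamma(CX)\le C\gamma(X)$ for $C\ge1$. It follows that $\delta(X)\ll\gamma(X)$ for large $X$.

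\subsection{Proof of Theorem~\ref{thm-threshold}(i)}
It is enough to show that $h(k)=o(M(k))$. Indeed, convexity then gives
$$f(k-h(k))\gg g(k)-h(k)g'(k)=(1-o(1))g(k),$$
while $\Delta(k)=o(g(k))$, and~\eqref{eq-new} follows. If $D$ is bounded, then $M(k)\gg k$, and we are done as $h(k)=o(k)$.

Suppose that $D$ increases to infinity. For large real $k$ write $k=g(t)$, so that $t=k^{o(1)}$ and $2k\le g(2t)$. Integrating $(\log g)'(s)=D(s)/s$ over $[k,2k]$ gives
$$D(k)\log2\le\log g(2k)\le\log g(g(2t))\le(2t)^{2-\eps}.$$
Hence $M(k)\gg kt^{-2+\eps}$. In particular, $M(s)=s^{1-o(1)}$ as $s\to\infty$.

For fixed $0<\eta<1$ and large $t$ we have $g(t)/g(t^{1-\eta})\ge t^{\eta D(t^{1-\eta})}\ge t$. Since $\gamma(k)=k/M(t)\ge k/t$, this gives $g^{-1}(\gamma(k))\ge t^{1-o(1)}$. Therefore
$$h(k)\ll\gamma(\gamma(k))=\frac{k}{M(t)\,M(g^{-1}(\gamma(k)))}\le kt^{-2+o(1)}=o(M(k)),$$
as required.\qed

\subsection{Colourings without solutions}
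We first deal with the constraints imposed by one switch. In this subsection $f$ is arbitrary. Let $K=f(k)$ and let $\ell,q\in\N$ satisfy $2\ell\le q\le K/2$. We call $k$ \emph{$(\ell,q)$-separated} if there is a set of integers $\Sigma\subseteq\{0\}\cup[q,\infty)$, containing $0$ and closed under addition, such that
\begin{itemize}
\item[(S1)] $|f(z)-K|\in\Sigma$ whenever $q\le f(z)\le2K$;
\item[(S2)] distinct elements of $(\Sigma\cap[0,K])\cup\{K/2,K\}$ differ by at least $4\ell$.
\end{itemize}

\begin{lemma}\label{lem-local}
If $k$ is $(\ell,q)$-separated, then there is a colouring $\chi_k$ of $\N$ with the following properties.
\begin{itemize}
\item[(a)] It equals $-1$ on $[q]$ and $1$ on $[K,\infty)$, and its switches differ by at least $\ell$.
\item[(b)] In any colouring that agrees with $\chi_k$ on $(\ell,2K]$, no value $f(z)\in(2\ell,K]$ is a sum of two numbers of colour $1$, and no value $f(z)\in(K,2K]$ is a sum of two numbers of colour $-1$.
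\end{itemize}
\end{lemma}
\begin{proof}
Let $U:=\Sigma+[\ell]$. For $x\le K/2$, set $\chi_k(x)=1$ if and only if $x\in U\setminus[\ell]$. For $x>K/2$, set $\chi_k(x)=-1$ if and only if $K-x\in U$. By (S2), $U\cap[1,K/2]$ consists of intervals of $\ell$ integers, at distance at least $3\ell$ from each other and from $K/2$. This gives (a). Also by (S2), $K\notin U+U$. Consequently, for all $x>\ell$,
\begin{equation}\label{eq-U}
x\in U\ \Longrightarrow\ \chi_k(x)=1,\qquad K-x\in U\ \Longrightarrow\ \chi_k(x)=-1.
\end{equation}

Suppose that $x\le y$ have colour $1$ and $x+y=f(z)\in(2\ell,K]$. Then $y>\ell$, so $y>q$ by (a), and $\sigma:=K-f(z)\in\Sigma$ by (S1). As $x\le K/2$ has colour $1$, it lies in $U$, whether or not $x\le\ell$. Then $K-y=x+\sigma\in U$, contradicting~\eqref{eq-U}.

Suppose that $x\le y$ have colour $-1$ and $x+y=f(z)\in(K,2K]$. Then $\sigma:=f(z)-K$ is a positive element of $\Sigma$. As $y>K/2$, we have $K-y\in U$. Thus $x=\sigma+(K-y)\in U$ and $x>q>\ell$, again contradicting~\eqref{eq-U}.
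\end{proof}

The colouring $\chi_k$ has switches of its own, each of which imposes new constraints. The next lemma meets all of them.

\begin{lemma}\label{lem-global}
Suppose that every large $k$ is $(\ell(k),q(k))$-separated, where $\ell(k)\ge k$ and
\begin{equation}\label{eq-glue}
2f(w)\le\ell(y)\quad\text{whenever}\quad k\le w\ \text{ and }\ w+\ell(k)\le y\le f(k).
\end{equation}
Then $f$ is not $2$-Ramsey.
\end{lemma}
\begin{proof}
We define $k_1<k_2<\cdots$, starting from a large $k_1$. Write $\ell_i=\ell(k_i)$ and $K_i=f(k_i)$, and let $S_i$ be the set of switches of $\chi_{k_i}$. By Lemma~\ref{lem-local}(a), $S_i\subseteq[2\ell_i,K_i)$ and $|S_i|$ is odd. Let $k_{i+1}$ be the least element of $S_1\cup\dots\cup S_i$ that exceeds $k_i$.

We claim that $\ell_{i+1}\ge2K_i$ for all $i$. Assume this for smaller indices, so that each of $S_2,\dots,S_i$ lies above its predecessor, and let $k_{i+1}\in S_j$. Then either $k_i\in S_j$ or $k_i\le\ell_j$. In both cases $k_i+\ell_j\le k_{i+1}\le K_j$. The claim follows from~\eqref{eq-glue} with $(k,w,y)=(k_j,k_i,k_{i+1})$.

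Hence $k_1,k_2,\dots$ lists the set $\{k_1\}\cup S_1\cup S_2\cup\cdots$ in increasing order. Let $\phi$ be the colouring with exactly these switches and $\phi(1)=1$. Then $\phi(k_i)=(-1)^{i-1}$. The number of switches in $[\ell_i]$ is $1+\sum_{j<i}|S_j|\equiv i\pmod2$, so $\phi(\ell_i+1)=-\phi(k_i)$. It follows that
$$\phi=\phi(k_i)\chi_{k_i}\quad\text{on }(\ell_i,2\ell_{i+1}]\supseteq(\ell_i,2K_i].$$

Now let $k_i<z\le k_{i+1}$, so that $\phi(z)=\phi(k_{i+1})=-\phi(k_i)$. If $f(z)\le2K_i$, then $r(z)=0$ by Lemma~\ref{lem-local}(b) for $k_i$. If $f(z)>2\ell_{i+1}$, then $r(z)=0$ by Lemma~\ref{lem-local}(b) for $k_{i+1}$. In the remaining case, the larger summand in $x+y=f(z)$ lies in $(K_i,2\ell_{i+1}]$ and has colour $\phi(k_i)\ne\phi(z)$. So no monochromatic solution has $z>k_1$.
\end{proof}

\subsection{Functions with divisible values}
\begin{lemma}\label{lem-dyadic}
Let $g$ be a growth rate with $g'\to\infty$. There is a convex, even-valued $f$ of rate $g$ such that every large $k$ is $(\ell(k),q(k))$-separated, where
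$$q(k)\asymp g'(k)\qquad\text{and}\qquad\ell(k)\asymp\gamma(g'(k)).$$
\end{lemma}
\begin{proof}
Choose $z_0$ with $g'(z_0)\ge2$ and set $f(z_0)=2$. Recursively, let $\Delta(z)$ be the largest power of $2$ that divides $f(z)$ and is at most $g'(z)$. Then $\Delta(z)$ divides $f(z+1)$, so the gaps are non-decreasing, and $\Delta(z)$ divides $f(z')$ for all $z'\ge z$.

If $\Delta(z)\le g'(z)/2$, then $f(z)$ is an odd multiple of $\Delta(z)$, whence $\Delta(z+1)\ge2\Delta(z)$. Thus always $\Delta(z+1)\ge\min\{2\Delta(z),g'(z)/2\}$. Since $g'(z+1)/g'(z)\to1$, we get $g'(z)/3\le\Delta(z)\le g'(z)$ for large $z$. So $f$ has rate $g$.

For large $k$, put $q=\Delta(k-1)=o(K)$. Let $s$ be least with $f(s)\ge q$, and put $\ell=\Delta(s)/8$. Then $s$ is large and $s<k$, so $\ell\in\N$ and $8\ell\le q$. Since $g(s)\asymp q\asymp g'(k)$, we have $\ell\asymp\gamma(g'(k))$. Let $\Sigma$ consist of $0$ and all multiples of $8\ell$ that are at least $q$. Every $f(z)$ with $z\ge s$ is a multiple of $8\ell$, and $|f(z)-K|\ge q$ for $z\ne k$. This gives (S1). All the numbers in (S2) are multiples of $4\ell$, so (S2) holds too.
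\end{proof}

\subsection{Proof of Theorem~\ref{thm-threshold}(ii)}
The hypothesis excludes polynomial growth, so $D$ increases to infinity. In particular $g'\to\infty$, $\log g(t)\ll D(t)\log t$, and $M(Ct)\le CM(t)$ for $C\ge1$. Take $f$ from Lemma~\ref{lem-dyadic}. For large $k$ we have $g'(k)\le g(k)$, and hence
$$\ell(k)\gg\gamma(g'(k))\ge\frac{g(k)}{M(k)^2}\ge\frac{g(k)}{k^2}.$$
In particular $\ell(k)\ge k$. Let $w,y$ be as in~\eqref{eq-glue}. Since $y\ll g(k)$,
\begin{align*}
\log\frac{g(y)}{g(w)}\ge\frac{\ell(k)}{M(y)}&\gg\frac{g(k)}{M(k)^2M(g(k))}=\frac{D(g(k))D(k)^2}{k^2}\\
&\gg\frac{k^{2+\eps}}{\log g(k)}\cdot\frac{(\log g(k))^2}{k^2(\log k)^2}=\frac{k^\eps}{(\log k)^2}\log g(k).
\end{align*}
For large $k$ the left side therefore exceeds $3\log y$. So $f(w)\ll g(y)/y^3=o(\ell(y))$, which proves~\eqref{eq-glue}. Lemma~\ref{lem-global} completes the proof.\qed

\section{Number of solutions}\label{sec-count}
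In this section we prove Theorem~\ref{thm-count}. Implied constants may depend on $f$ and $L$. Note that $f(z)\asymp z^d$.

\subsection{Construction}
For $d=2$ we may take $f(z)=z^2$, for which~\cite[Theorem 1.1]{LPS} gives a colouring of $[n]$ with $O(n^{1/2})$ monochromatic solutions.

Let $d\ge3$ and take $f$ from Lemma~\ref{lem-dyadic} with $g(t)=t^d$. Then $q(k)\asymp k^{d-1}$ and $\ell(k)\asymp k^{(d-1)^2/d}$, so $\ell(k)\ge k$ for large $k$. Choose $k\asymp n^{1/(d(d-1))}$ with $f(q(k))>2n$, and write $q=q(k)$, $\ell=\ell(k)$ and $K=f(k)$. Let $j$ be largest with $f(j)\le2k$. Colour $[n]$ by $\chi_k$, except that $(j,k]$ gets colour $1$.

Consider a monochromatic solution with $x\le y$. As $f(z)\le2n$, we have $z<q$. If $z>k$, then the colour is $-1$. This forces $f(z)\le2K$, contradicting Lemma~\ref{lem-local}(b). If $j<z\le k$, then the colour is $1$, and $f(z)\le2\ell$ by Lemma~\ref{lem-local}(b). But then $y\in(k,q]$ has colour $-1$. Hence $z\le j$ and the colour is $-1$. Since $x\le k$, we also have $x\le j$. So there are at most $2j^2\ll k^{2/d}\ll n^{2/(d^3-d^2)}$ monochromatic solutions.

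\subsection{A long range of one colour}
We turn to the lower bound. Let $N\asymp n^{1/d}$ be the largest integer with $f(N)\le n$, and put
$$\kappa:=N^{1/(d-1)}\le N.$$
Let $T$ be the number of monochromatic solutions $(x,y,z)$ with distinct entries. We must show that $T\gg\kappa^{2/d}$. Suppose instead that, along a sequence of colourings with $n\to\infty$,
$$T=o(\kappa^{2/d}),\qquad\text{and so}\quad T=o(\kappa).$$
Call $z\in[z_0,N]$ \emph{good} if $r(z)\le3$, and \emph{bad} otherwise. Each $z$ has at most three solutions with a repeated entry. Hence there are at most $T$ bad integers, and
\begin{equation}\label{eq-sum}
\sum_{z\in Z}r(z)\le T+3|Z|\quad\text{for every }Z\subseteq[z_0,N].
\end{equation}
Fix a small constant $0<\eta\le1/36$, to be specified in Section~\ref{subsec-together}.

\begin{claim}\label{cl-once}
Let $\eta\kappa\le k\le N/3$. Along the good integers of $[k/2,2k]$, the colour changes at most once.
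\end{claim}
\begin{proof}
Otherwise take two successive changes, between consecutive good integers $a<b$ and $a'<b'$. Both $b-a$ and $b'-a'$ are at most $T+1=o(k)$. Thus Lemma~\ref{lem-period} applies with $E=3$, $X\asymp k^d$ and $k^{d-1}\ll u\le v=o(k^d)$.

Let $\nu=1400$ and let $\theta>0$ be a small constant. As $T=o(k)$, the interval $[\theta k,2\theta k]$ contains a run of $\nu L$ consecutive integers that are all good. Among them we find $\nu$ at which $f$ takes even values $2s_1<\dots<2s_\nu$. These values differ by $O(\nu L(\theta k)^{d-1})$. If $\theta$ is small enough, they therefore differ by less than $u$, and for large $n$ they lie in $(u,X]$.

For any $i,j,l\in[\nu]$, the three numbers
$$s_i+s_j-s_l,\qquad s_j+s_l-s_i,\qquad s_l+s_i-s_j$$
have pairwise sums $2s_j$, $2s_l$ and $2s_i$, and $\psi$ agrees on two of them. By cyclic symmetry, at least $\nu^3/3$ triples $(i,j,l)$ satisfy $\psi(x)=\psi(2s_i-x)$ with $x=s_i+s_j-s_l$. For fixed $i$ and $j$, different values of $l$ give different classes $x$ modulo $u$. By Lemma~\ref{lem-period}(ii), there are thus at most $441\nu^2$ such triples. So $\nu\le1323$, a contradiction.
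\end{proof}

\begin{claim}\label{cl-none}
All good integers in $[\eta\kappa,N/3]$ have the same colour.
\end{claim}
\begin{proof}
Otherwise, by Claim~\ref{cl-once} and the symmetry between the colours, there is a $k$ in this range such that the good integers have colour $1$ in $[k/2,k]$ and colour $-1$ in $(k,2k]$. Let
$$Z:=\{z:1.4k\le f(z)\le1.6k\}.$$
Both $|Z|$ and the elements of $Z$ are of order $k^{1/d}$. If some $z\in Z$ had colour $1$, then the integers $x\in[0.7k,0.8k]$ would give $r(z)\ge0.1k-1-2T$, contradicting~\eqref{eq-sum}. So $Z$ has colour $-1$.

For distinct $x,z\in Z$, the number $y=f(z)-x$ lies in $(k,2k]$. Either $y$ is bad, or $(x,y,z)$ is a monochromatic solution with distinct entries. The gaps of $f$ on $Z$ are of order $k^{(d-1)/d}\ge k^{1/d}$, so each $y$ arises from $O(1)$ pairs. Hence $T\gg|Z|^2\gg k^{2/d}$, a contradiction.
\end{proof}

\subsection{Completing the count}\label{subsec-together}
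We may assume that the colour in Claim~\ref{cl-none} is $-1$. Put $Y:=N/12$ and $w:=\lceil2\eta\kappa\rceil<Y$. For integers $t\ge1$ with $(t+1)Y\le f(w)$, define
$$I_t:=\{z:\ tY\le f(z)<(t+1)Y\}.$$
For $z\le w$ we have $\Delta(z)=O(\eta^{d-1}N)$, and we choose $\eta$ so that this is less than $Y/2$. Then every $I_t$ is non-empty, its elements are of order $(tN)^{1/d}$, and $|I_t|\asymp N(tN)^{-(d-1)/d}$.

The intervals $I_1$ and $I_2$ have colour $1$. Indeed, for $z\in I_1\cup I_2$ we have $[f(z)/3,2f(z)/3]\subseteq[\eta\kappa,N/3]$. If $\phi(z)=-1$, this gives $r(z)\ge Y/3-1-2T$, contradicting~\eqref{eq-sum}. On the other hand, $\Omega(\kappa^d/N)=\Omega(\kappa)$ of the $I_t$ lie in $[\eta\kappa,w]$. One of these contains no bad integer, and so has colour $-1$.

Let $t\ge3$ be the first index such that more than half of $I_t$ has colour $-1$, and set $k:=(tN)^{1/d}\ll\kappa$. Let $R$ be the set of elements of colour $1$ in $I_1\cup\dots\cup I_{t-1}$. By the choice of $t$, we have $|R|\gg k$ and $\max R\ll k$. For some $s\gg N/k^{d-1}$ we can choose
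$$a_1>\dots>a_s\ \text{ in $I_{t-2}$ of colour $1$},\qquad b_1<\dots<b_s\ \text{ in $I_t$ of colour $-1$}.$$
The numbers $u_i:=f(b_i)-f(a_i)$ lie in $(Y,3Y)$, and $u_{i+1}-u_i\gg k^{d-1}\ge k$.

For $x\in R$ and $i\in[s]$ we have $x<Y\le f(a_i)$ and $x+u_i\in[N/12,N/3]$. So $x+u_i$ is bad or has colour $-1$. Each integer has $O(1)$ representations as $x+u_i$, so the first alternative holds for $O(T)$ pairs $(x,i)$. By Lemma~\ref{lem-monotone} and~\eqref{eq-sum}, the second holds for at most $T+6s$ pairs. Therefore
$$T\gg s(|R|-6)\gg Nk^{2-d}\gg N\kappa^{2-d}=\kappa.$$
This contradiction proves Theorem~\ref{thm-count}.\qed

\section{Random functions}\label{sec-random}
In this section we prove Theorem~\ref{thm-random}. Here $M(t)=t^{1-\rho}/\rho$, and every outcome $f$ has rate $g$, with constants that do not depend on the outcome. We write $K=f(k)$ and $Q=\Delta(k)$.

\subsection{Below the threshold}
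Let $\rho<1/3$ and $J:=\lceil Ck^\rho\rceil$, where $C$ is a large constant. Then $J^2=o(M(k))$. For $i\in[J]$, put $w_i:=f(k+3i+1)-f(k+3i-2)$. We use the second moment argument of Erd\H os and R\'enyi~\cite{ER}.

\begin{claim}\label{cl-cover}
Almost surely, for all large $k$ the subset sums of $w_1,\dots,w_J$ cover $\Z_Q$.
\end{claim}
\begin{proof}
The variables $Q,w_1,\dots,w_J$ are independent. Condition on $Q$ and write $G=g'(k)$. Each $w_i$ is a sum of three independent gaps, uniform on intervals with endpoints $(1+o(1))G$ and $(2+o(1))G$. It therefore takes each integer value in $[3.4G,5.6G]$ with probability $\Omega(1/G)$. As $G\le Q\le2G$, it lies in each class modulo $Q$ with probability at least $c/Q$, for an absolute constant $c>0$.

We may thus generate the $w_i$ modulo $Q$ by marking each index independently with probability $c$, and choosing $w_i$ uniformly in $\Z_Q$ if $i$ is marked and from a suitable distribution otherwise. By Chernoff's bound, with probability at least $1-e^{-cJ/8}$ there are $s\ge cJ/2$ marked indices. Given the marks, the $2^s-1$ non-empty subset sums of the marked variables are uniform and pairwise independent. By Chebyshev's inequality, they miss a given class with probability at most $Q/(2^s-1)$. Since $Q\ll\exp(k^\rho)$, the total failure probability is summable over $k$ if $C$ is large. The Borel--Cantelli lemma gives the claim.
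\end{proof}

Almost surely $f$ also takes infinitely many even values. Fix such an $f$ satisfying Claim~\ref{cl-cover}, and suppose that $\phi$ has finitely many monochromatic solutions. It has infinitely many switches, but by Lemma~\ref{lem-close} only finitely many close pairs.

Fix $x_0$ of colour $1$ and take a large switch $k$ of colour $1$. For $k<z\le k+M(k)$ we have $g(z)\le eg(k)$, and so $\Delta(z)=o(K)$. The next switch is not close to $k$, so all these $z$ have colour $-1$. Consider the numbers
$$x_0+\sum_{i=1}^J(f(b_i)-K),\qquad b_i\in\{k+3i-2,\ k+3i+1\}.$$
They are $O(J^2g'(k))=o(K)$, so they have colour $1$ by repeated use of Lemma~\ref{lem-monotone}. By Claim~\ref{cl-cover} they meet every class modulo $Q$. Adding multiples of $Q$ and using Lemma~\ref{lem-monotone} again, we see that all of $[K/3,K)$ has colour $1$. Then $r(k)>0$, a contradiction.

\subsection{Above the threshold}
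Let $\rho>1/3$ and fix $\beta$ with $(1-\rho)/2<\beta<\rho$. We apply Lemma~\ref{lem-global} with
$$\ell(k):=\lfloor g(k)\exp(-k^\beta)\rfloor,\qquad q(k):=\lfloor g'(k-1)\rfloor.$$
For large $k$ we have $k\le\ell(k)$ and $2\ell(k)\le q(k)\le K/2$.

Let $H:=\lceil2M(k)\log k\rceil=o(k)$. Then $g(k\pm H)=g(k)k^{\pm2+o(1)}$. Hence $f(k-H)<q(k)$ and $f(k+H)>2K$, and $g'(z)\ge g(k)k^{-4}$ for all $z\ge k-H-1$. Let $\Sigma$ be the set of all sums
$$\sigma_{\mathbf c}:=\sum_{0<|z-k|\le H}c_z|f(z)-K|$$
with non-negative integer coefficients. Its positive elements are at least $q(k)$, and (S1) holds.

For $|z-k|\le H$ we have
$$|f(z)-K|\gg|g(z)-g(k)|\gg g(k)\min\Big\{1,\frac{|z-k|}{M(k)}\Big\}\gg\frac{K|z-k|}{H}.$$
So $\sigma_{\mathbf c}\le K$ implies $\sum c_z|z-k|\le C'H$, for a deterministic constant $C'$. A vector $\mathbf c$ with the latter property encodes two partitions of integers at most $C'H$. By the standard bound on the partition function, there are $\exp(O(\sqrt H))$ such vectors.

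For distinct such vectors, each of $\sigma_{\mathbf c}-\sigma_{\mathbf c'}$, $\sigma_{\mathbf c}-K$ and $2\sigma_{\mathbf c}-K$ is an affine function of the gaps with integer coefficients. Each depends on some $\Delta(z)$ with $z\ge k-H-1$. For the first, this is because the $|f(z)-K|$ are linearly independent forms in the gaps; the other two involve $\Delta(k-H-1)$. Conditioning on all other gaps, we see that each has absolute value less than $8\ell(k)$ with probability $O(k^4\exp(-k^\beta))$. As $\sqrt H=o(k^\beta)$, the union bound and the Borel--Cantelli lemma show that almost surely (S2) holds for all large $k$.

Finally, let $w,y$ be as in~\eqref{eq-glue}. Since $\beta<\rho$, we have $\ell(k)=g(k)^{1-o(1)}\ge y^{1-o(1)}$, and so
$$\log\frac{g(y)}{g(w)}\ge\frac{\ell(k)}{M(y)}\ge y^{\rho-o(1)}\ge2y^\beta.$$
Thus $f(w)=o(\ell(y))$ and~\eqref{eq-glue} holds. This proves Theorem~\ref{thm-random}.\qed

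\section{Concluding remarks}\label{sec-remark}

\subsection{Growth rates near the threshold}
Let $c>0$ and $F(s)=e^{cs}$. The usual extension from a fundamental interval gives a smooth function $G$ on a half-line with $G'>0$, $G(s)>s$ and $G\circ G=F$. Then $g(t):=\exp G(\log t)$ satisfies $g(g(t))=\exp(t^c)$. We check that it is a growth rate.

Put $\omega=G''/G'$. Differentiating $G\circ F=F\circ G$ gives
$$G'(F(s))=G'(s)e^{c(G(s)-s)},\qquad \omega(F(s))=\frac{\omega(s)+c(G'(s)-1)}{cF(s)}.$$
Since $F$ expands distances, $G(s)-s\to\infty$, and the first identity gives $G'\to\infty$. Hence $G'(s)=cF(s)/G'(G(s))=o(F(s))$. The second identity now shows first that $\omega\to0$, and then that $\omega$ is eventually positive. As $D(t)=G'(\log t)$, the functions $D$, $M=t/D$ and $g'=gD/t$ all eventually increase to infinity.

\subsection{Further directions}
Theorem~\ref{thm-threshold} concerns all functions of a given rate, and Theorem~\ref{thm-random} concerns typical ones. Neither decides an explicit function above the half-exponential threshold. We do not know for which $\rho\in(0,1)$ the function $2\lfloor\exp(z^\rho)\rfloor$ is $2$-Ramsey. Theorem~\ref{thm-random} suggests that the answer changes at $\rho=1/3$.

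Theorem~\ref{thm-count} is sharp for every integer $d\ge2$, but we have not determined the optimal exponent for all real $d<3$. It would also be interesting to count solutions for the super-polynomial rates covered by Theorem~\ref{thm-threshold}(i).

\end{document}
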